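\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qac}{\overline{\mathbb{Q}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
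\DeclareMathOperator{\ord}{ord}

\title[On a question of Ekedahl and Serre]{On a question of Ekedahl and Serre for powers of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study curves whose Jacobian is isogenous to a power $E^g$ of an elliptic curve. Assuming Sato--Tate equidistribution, Chen, Lu and Zuo bounded $g$ in terms of the degree of the field of definition, the degree of the isogeny and the height of $E$. We prove that if $j(E)$ is algebraic and not integral at a prime $p$, then $g$ is bounded in terms of $E$ alone, for all complex curves and all isogenies of degree prime to $p$. Over number fields we remove the equidistribution hypothesis and the bound on the isogeny for every $E$, and over fields of odd degree we remove the height as well. The main tool is a bound for the genus of Mumford curves whose periods generate a group of rank one.
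\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ekedahl and Serre \cite{ES} asked whether the genus of a curve is bounded once its Jacobian is isogenous to a product of elliptic curves. This paper treats the case $\Jac(C)\sim E^g$. Here Chen, Lu and Zuo \cite[Theorem 1.2]{CLZ} proved a bound $g\leq G(c,d,H)$, where $c$ bounds the degree of the isogeny, $d$ the degree of a number field of definition, and $H$ the Faltings height of $E$. They assume Sato--Tate equidistribution, in the form known for CM curves and for curves over totally real fields with a place of multiplicative reduction. Their proof adapts an argument of Kukulies \cite{Kuk} over function fields, and Park \cite{Park} studied a variant based on supersingular primes. Bounds over a fixed finite field are due to Serre \cite{Se97} and to Elkies, Howe and Ritzenthaler \cite{EHR}. For transcendental $j(E)$, Lu and Zuo \cite{LZ} obtained $g\leq 11$.

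In terms of moduli, one asks whether the Hecke orbit of the point $[E^g]\in\Acal_g$ avoids the open Torelli locus $\Tcal_g^\circ$ for large $g$. A bound on the degree of the isogeny leaves only finitely many points of this orbit. The prime-to-$p$ Hecke orbit, on the other hand, is dense in $\Acal_g(\Cbb)$. We show that it avoids $\Tcal_g^\circ$ for large $g$ when $p$ occurs in the denominator of $j(E)$. The paper proceeds as follows.

Section \ref{sec-periods} collects the facts we need on Mumford curves. Section \ref{sec-local} proves the local result on which the rest depends. Implied constants are absolute unless a subscript is shown.

\begin{theorem}\label{thm-local}
Let $X$ be a Mumford curve of genus $g\geq2$ over $\Cbb_p$, and let $\Delta$ be the largest valence in the dual graph of its stable reduction. If the periods of $X$ generate a subgroup of $\Cbb_p^\times$ of rank one without $p$-torsion, then $g\ll\Delta^{13}$.
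\end{theorem}

Section \ref{sec-complex} bounds $\Delta$ by means of Galois conjugation. This gives the main result, in which neither the field of definition of the curve nor the degree of the isogeny is bounded.

\begin{theorem}\label{thm-complex}
Let $E$ be an elliptic curve over $\Qac$ such that $j(E)$ is not integral at some place above the prime $p$. There is a constant $G(E)$ with the following property. If $C$ is a smooth projective complex curve of genus $g$, and $\Jac(C)$ admits an isogeny of degree prime to $p$ to $E^g$, then $g\leq G(E)$.
\end{theorem}

Section \ref{sec-number} returns to number fields, and allows all elliptic curves and isogenies of all degrees.

\begin{theorem}\label{thm-number}
Let $F$ be a number field of degree at most $d$, let $E$ be an elliptic curve over $F$, and let $C$ be a smooth projective geometrically connected curve of genus $g$ over $F$ whose Jacobian is $F$-isogenous to $E^g$.
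\begin{itemize}
\item[(i)] If $j(E)$ is not integral at a place above a prime $p>2d+1$, then $g\ll p^{26d}$.
\item[(ii)] If the kernel of some isogeny $\Jac(C)\to E^g$ over $\Qac$ is killed by an integer $c\geq 1$, then $g\ll_d c^4$.
\item[(iii)] If $h_{\mathrm{Fal}}(E)\leq H$, then $g$ is bounded in terms of $d$ and $H$.
\item[(iv)] If $[F:\Qbb]$ is odd, then $g$ is bounded in terms of $d$ alone.
\end{itemize}
\end{theorem}

Thus the equidistribution hypothesis of \cite{CLZ} can be dropped together with either one of $c$ and $H$, and in odd degree together with both. Part (iv) uses the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{QRH}. Nothing else in the paper depends on that work.

\begin{remark}
We do not obtain an absolute bound for $g$. Over $\Cbb$ we leave open the case of integral $j(E)$ and that of isogenies of degree divisible by $p$, and we do not prove (iv) in even degree. Products of non-isogenous elliptic curves are not considered. For these, Auffarth \cite{Auf} has recently found an example of genus $1777$.
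\end{remark}

\section{Mumford curves and their periods}\label{sec-periods}

In this section and the next, curves are smooth and projective over $\Cbb_p$ and are identified with their Berkovich analytifications. We write $k$ for the residue field of $\Cbb_p$. We use the following standard facts, cf.\ \cite{BPR,ABBR}.

The directions at a point of type 2 are the closed points of its residue curve. A non-constant morphism of curves is finite and open, and it induces finite maps of residue curves. Its \emph{multiplicity} in a direction is the multiplicity of the map of residue curves at the corresponding point, and this is also the factor by which it dilates lengths. An \emph{end} of an open set $U$ is a direction at a boundary point which has an initial segment in $U$. A component of the preimage of an open disc is finite over that disc, and its degree is the sum of the multiplicities at its ends.

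Let $X$ be a Mumford curve of genus $g\geq2$. Its skeleton $\Gamma\subset X$ is the dual graph of the stable reduction, with its natural metric. All valences are at least $3$, there are at most $3g-3$ edges, and all residue curves of $X$ are rational. We view $\Lambda=H_1(\Gamma,\Zbb)$ as the group of integral flows, and write $\Gamma_a$ for the closed subgraph supporting $a\in\Lambda$.

The polarized Jacobian of $X$ is described by the symmetric period pairing $\langle\ ,\ \rangle:\Lambda\times\Lambda\to\Cbb_p^\times$. It has the following properties \cite{MD,GvdP,BR}.
\begin{itemize}
\item[(P1)] $-\log|\langle a,b\rangle|=\sum_e a(e)b(e)\,\mathrm{length}(e)$.
\item[(P2)] For $a\in\Lambda$ there is an invertible function $u_a$ on the universal cover of $X$ whose multiplier along a loop of class $b$ is $\langle a,b\rangle$. The function $-\log|u_a|$ factors through the retraction to the skeleton, and has slope $a(e)$ along the lifts of an edge $e$.
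\item[(P3)] Let $a,b$ be simple cycles without a common edge. Then $\langle a,b\rangle$ is the product of the cross-ratios of the endpoints of $A$ and $B$, where $(A,B)$ runs through the pairs of oriented lines lifting $(a,b)$, modulo deck transformations.
\end{itemize}
In (P3), two disjoint lines at distance $\delta$ contribute a factor $1+\epsilon$ with $-\log|\epsilon|=\delta$. Two lines through a common vertex contribute a unit, whose reduction is the cross-ratio of their four directions at that vertex.

\begin{definition}
We call $X$ \emph{tame of rank one} if the group generated by the periods is $q_0^{\Zbb}\times\mu_M$, with $|q_0|<1$ and $M$ prime to $p$.
\end{definition}

This is the hypothesis of Theorem \ref{thm-local}. Assume it, and consider the Tate curve $E_0=\Gm/q_0^{M\Zbb}$ with its skeleton $\Sigma$, a circle. We call the components of $E_0\setminus\Sigma$ \emph{residue discs}, and write $D_0$ for the one containing the origin. The absolute value on $\Gm$ is locally constant exactly off the skeleton. Hence, if $h:Y\to E_0$ is non-constant and $\Phi$ is a lift of $h$ to $\Gm$ near $y\in Y$, then
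\begin{equation}\label{eq-open}
h(y)\in\Sigma\iff|\Phi|\text{ is not constant on any neighbourhood of }y.
\end{equation}
For $y$ of type 2, this is also equivalent to the reduction of $\Phi$ at $y$ being non-constant.

By (P2), the function $u_a^M$ defines a morphism $f_a:X\to E_0$, and by \eqref{eq-open} we have $f_a^{-1}(\Sigma)=\Gamma_a$ for $a\neq0$.

\section{Bounds over non-archimedean fields}\label{sec-local}

Throughout this section $X$ is tame of rank one. The \emph{side directions} of a simple cycle $a$ are the directions at its vertices which point along $\Gamma$ but not along $\Gamma_a$. For a flow $b$ and a side direction $\eta$, let $b(\eta)$ be the outflow along $\eta$. We first reduce Theorem \ref{thm-local} to the following two statements.

\begin{proposition}\label{prop-flow}
There are a simple cycle $a$ with $n\ll\Delta\log g$ side directions, and a flow $b$ taking pairwise distinct values on these directions, such that $|b(e)|\leq n^3$ for all $e$ and $\Gamma_b$ has $\ll n\Delta\log g$ edges.
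\end{proposition}

\begin{proposition}\label{prop-key}
Let $a$ be a simple cycle with $n$ side directions, and let $b\neq0$ be a flow taking pairwise distinct values on them. If $|b(e)|\leq m$ for all $e$ and $\Gamma_b$ has at most $s$ edges, then $g\ll n^5\Delta^2ms$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-local}]
The two propositions give $g\ll\Delta^{12}(\log g)^{10}$, hence $g\ll\Delta^{13}$.
\end{proof}

Proposition \ref{prop-key} is a local form of the Castelnuovo--Severi inequality for the two maps $f_a$ and $f_b$. The global inequality is of no use here, because the degrees of these maps depend on $M$ and on the lengths of the edges. The idea is as follows:
\begin{itemize}
\item the ramification of $f_a$ gives $2g-2$ zeros of $f_b(P)-f_b(P')$ on the non-diagonal part of the curve $f_a(P)=f_a(P')$;
\item the condition on $b$ confines these zeros to a region with few ends, where they can be counted.
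\end{itemize}

\subsection{The choice of the two flows}

\begin{lemma}\label{lem-cuts}
The graph $\Gamma$ has no bridge. It has no three edges of which any two form a cut.
\end{lemma}

\begin{proof}
Two disjoint simple cycles $a,b$ are never joined by a unique shortest path. Otherwise (P3) would give $0<|\langle a,b\rangle-1|<1$. But then $\langle a,b\rangle$ is a unit, so it lies in $\mu_M$, and $\mu_M$ injects into $k^\times$.

Suppose that there is a bridge. The components left after removing all bridges form the vertices of a tree. The leaves of this tree contain edges, since all valences are at least $3$. So there are two components containing edges such that all components between them are single points. The two endpoints of the connecting path lie on simple cycles in these two components, and this path is the unique shortest one between the cycles. This is a contradiction.

In a graph without bridges, being equal or forming a cut is an equivalence relation on the edges. Removing a class of $t$ edges leaves $t$ connected graphs without bridges, arranged in a circle, cf.\ \cite[\S2.3]{CV}. Each of them contains an edge, again because of the valences. Suppose that $t\geq3$, and let $e$ be a shortest edge of the class. In the two adjacent components choose simple cycles through the endpoints of $e$. A path between these cycles contains either $e$ or all the other $t-1$ edges of the class. So $e$ is the unique shortest path, a contradiction.
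\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-flow}]
We use the girth bound of \cite{BS}: a graph with $N$ edges and first Betti number $\gamma\geq1$ has a simple cycle with $\ll N\log(1+\gamma)/\gamma$ edges.

Put $L=C_1\Delta\log g$ with a large absolute constant $C_1$. Let $B$ be the set of edges which lie on no simple cycle with at most $L$ edges. Suppose $B\neq\emptyset$, contract all other edges, and let $\gamma$ be the Betti number of the resulting graph. The conclusions of Lemma \ref{lem-cuts} pass to this graph, and suppressing its vertices of valence $2$ shows that $\#B\leq6\gamma$. The union of $B$ with a spanning forest of the other edges also has Betti number $\gamma$, and all its simple cycles have more than $L$ edges. Hence $\gamma\ll g\log g/L$. So $2\Delta\#B\leq g/2$ if $C_1$ is large enough.

Delete from $\Gamma$ every edge which has a vertex in common with an edge of $B$. What remains has Betti number at least $g/2$, so it contains a simple cycle $a$ with $\ll\log g$ edges. Let $\eta_1,\dots,\eta_n$ be its side directions in $\Gamma$, so that $2\leq n\ll\Delta\log g$.

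Each $\eta_i$ lies on a simple cycle with at most $L$ edges. Follow this cycle from $\eta_i$ until it first returns to $\Gamma_a$, and close it up along $\Gamma_a$. We get a simple cycle $b_i$ with $b_i(\eta_i)=1$ and $b_i(\eta_j)\leq0$ for $j\neq i$. For $b=\sum x_ib_i$, the product $\prod_{i<j}(b(\eta_i)-b(\eta_j))$ is therefore a non-zero polynomial of degree less than $n^2$ in the $x_i$. It takes a non-zero value at some integers $0\leq x_i\leq n^2$, and the corresponding $b$ has the required properties.
\end{proof}

\subsection{A local Castelnuovo--Severi inequality}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Write $f=f_a$. At a point of type 2 of $\Gamma_a$, the reduction of $u_a$ is a coordinate $z$ whose zero and pole point along $\Gamma_a$. Since $f$ reduces to $z^M$ and $p\nmid M$, it has multiplicity one in all other directions. So a component $W$ of $X\setminus\Gamma_a$ is finite over a residue disc, and its degree $\nu_W$ is the number of its ends. If $W$ does not meet $\Gamma$, then $\nu_W=1$ and $f$ is unramified on $W$. The ends of the other components are the side directions, so their degrees add up to $n$.

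Let $Y$ be the normalization of the union of the non-diagonal components of $X\times_{E_0}X$, formed with respect to $f$. Let $p_1,p_2:Y\to X$ be the projections, and put
\[
\pi=f\circ p_1=f\circ p_2,\qquad h=f_b\circ p_1-f_b\circ p_2 .
\]
Locally $h$ lifts to $\Phi^M$, where $\Phi=(u_b\circ p_1)/(u_b\circ p_2)$. Let $Z$ be the set of $y\in Y(\Cbb_p)$ with $p_1(y)=p_2(y)$. A ramification point of $f$ of index $e$ gives $e-1$ points of $Z$. Hence $\#Z=2g-2$, and $h$ vanishes on $Z$.

Fix a component $W$ meeting $\Gamma$, and put
\[
\nu=\nu_W,\qquad D=f(W),\qquad Y_W=p_1^{-1}(W)\cap p_2^{-1}(W).
\]
Then $Y_W$ is a union of components of $\pi^{-1}(D)$. It has degree less than $\nu^2$ over $D$, and less than $\nu$ over $W$ under each $p_i$. It suffices to prove
\begin{equation}\label{eq-goal}
\#(Z\cap Y_W)\ll\nu^5\Delta^2ms .
\end{equation}

\emph{Step 1: the ends of $Y_W$.} An end of $Y_W$ is mapped by $p_1,p_2$ to side directions $\eta,\eta'$. These are distinct. Otherwise, as $f$ is injective on a thin annulus along $\eta$, the maps $p_1,p_2$ would agree on an open subset of $Y$. Since $f$ has multiplicity one along $\eta$ and $\eta'$, the maps $p_1,p_2$ have the same multiplicity at this end. So the slope of $\log|\Phi|$ there is a non-zero multiple of $b(\eta)-b(\eta')\neq0$.

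It follows that $h$ is non-constant on every component of $Y$ meeting $Y_W$. Moreover, $h$ maps $\partial Y_W$ and an initial segment of each end of $Y_W$ into $\Sigma$. Let $U$ be the union of the components of $h^{-1}(D_0)$ which meet $Z\cap Y_W$. Then $U$ and its boundary lie in $Y_W$, and
\begin{equation}\label{eq-degree}
\#(Z\cap Y_W)\leq\deg(h:U\to D_0)=\sum_{\text{ends $w$ of $U$}}\mathrm{mult}_w(h).
\end{equation}

\emph{Step 2: the structure of $U$.} Call $y\in Y_W$ a \emph{contact point} if both $p_i(y)$ lie on $\Gamma_b$. A \emph{piece} is a connected component of the open subset of $Y_W$ where neither does. If exactly one $p_i(y)$ lies on $\Gamma_b$, then $|\Phi|$ is not constant near $y$, so $y\notin U$ by \eqref{eq-open}. On a piece $|\Phi|$ is locally constant, so $h$ maps the piece into a single residue disc. Thus $U$ consists of contact points and whole pieces.

A piece $T\subset U$ either meets $Z$ or has a contact point of $U$ in its boundary. Indeed, if the latter fails, then $T$ is open and closed in $U$, so it is a component of $U$.

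\emph{Step 3: special directions.} Let $t\in D$ be of type 2. For $P\in W\cap\Gamma_b$ above $t$, write the induced map of residue curves $\bar f_P:\Pbb^1\to\Pbb^1$ as a power of Frobenius followed by a separable map. Call a direction at $t$ \emph{special} if, for some such $P$, it is a branch point of this separable map or the image of a direction at $P$ along $\Gamma$. The degrees of the $\bar f_P$ add up to at most $\nu$, so there are at most $\nu(\Delta+2)$ special directions at $t$.

Let $w$ be an end of $U$, based at $y$. Then $h(y)$ is the boundary point of $D_0$. So $y$ is of type 2 and the reduction $\bar\Phi$ at $y$ is non-constant. Put $P_i=p_i(y)$, $w_i=p_i(w)$ and $t=\pi(y)$. The point $y$ lies in no piece, so by symmetry we may assume $P_1\in\Gamma_b$. We claim that $\pi(w)$ is special.

Suppose not. Then $w_1$ does not point along $\Gamma$, so it corresponds to an open disc $R_1$ which is a component of $W\setminus\Gamma_b$. By Step 2, an initial segment of $w$ lies in a piece $T\subset U$. We have $p_1(T)\subset R_1$, and $p_2(T)$ lies in a component $R_2$ of $W\setminus\Gamma_b$. There are two cases.
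\begin{itemize}
\item If $T$ meets $Z$, then $R_2=R_1$.
\item Otherwise $T$ has an end $w'$ based at a contact point $y'\in U$. Then $p_1(y')=P_1$ and $p_1(w')=w_1$, so $\pi(w')=\pi(w)$ is not special. Hence $p_2(w')$ does not point along $\Gamma$, and $R_2$ is an open disc with boundary point $p_2(y')$.
\end{itemize}
In both cases $R_2$ is an open disc whose boundary point lies on $\Gamma_b$ above $t$. So $f(R_2)$ is an open disc with boundary point $t$, and $t\notin f(R_2)$. It follows that $P_2$ is the boundary point of $R_2$ and that $w_2$ is its direction.

Now consider the curve $\bar f_{P_1}(z_1)=\bar f_{P_2}(z_2)$ in $\Pbb^1\times\Pbb^1$. Near $w_1$, the map $\bar f_{P_1}$ is a universal homeomorphism followed by an \'etale map. So only one irreducible component $V$ of this curve passes through $(w_1,w_2)$, and the residue curve of $y$ maps onto $V$. The function $\bar\Phi$ is pulled back from the function $\bar u_b(z_1)/\bar u_b(z_2)$ on $V$, where the reductions are taken at $P_1$ and $P_2$. In the first case $V$ is the diagonal, so this function is constant. In the second case the residue curve of $y'$ also maps onto $V$, and the function is constant because $h(y')\notin\Sigma$. This contradiction proves the claim.

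\emph{Step 4: the points $t$ which occur.} Identify $D$ with the open unit disc. An edge of $\Gamma_b$ with interior in $W$ is the skeleton of an open annulus in $W$. On this annulus write $f=\sum_i\alpha_iz^i$, with $|\alpha_0|<1$. The function $f-\alpha_0$ has at most $\nu$ zeros. Hence, near all but at most $\nu$ points of the open edge,
\begin{equation}\label{eq-monomial}
f-\alpha_0=\alpha_iz^i(1+\epsilon)\qquad\text{with }i\neq0,\ |\epsilon|<1 .
\end{equation}
Near such a point, $f$ maps the edge into the ray from $\alpha_0$ to $\partial D$. Let $S\subset D$ consist of the images of the exceptional points, the images of the vertices of $\Gamma_b$ in $W$, and the points where two of these rays merge. Then $\#S\leq(\nu+3)s$.

We claim that $t\in S$ for every end $w$ as in Step 3. Suppose not. Then \eqref{eq-monomial} holds with one and the same $\alpha_0$ near all points $P\in W\cap\Gamma_b$ above $t$. So the maps $\bar f_P$ are monomials. The only special directions at $t$ are then the two along the ray, and their preimages at $P$ point along $\Gamma_b$. By Step 3, $p_1$ maps an initial segment $I\subset U$ of $w$ into $\Gamma_b$. By Step 2 so does $p_2$, and therefore $P_2\in\Gamma_b$.

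By \eqref{eq-monomial} and (P2), on a neighbourhood of $y$ the function $\log|\Phi|$ is now an affine function of $\log|\pi-\alpha_0|$. On $I$ the former is constant and the latter is strictly monotone. So $|\Phi|$ is constant near $y$, which contradicts $h(y)\in\Sigma$.

\emph{Step 5: the count.} By Steps 3 and 4, the number of ends of $U$ is at most
\[
(\nu+3)s\cdot\nu(\Delta+2)\cdot\nu^2 .
\]
At an end $w$ the function $\bar\Phi$ has neither a zero nor a pole. As $p\nmid M$, the multiplicity of $h$ at $w$ equals that of $\bar\Phi$, which is at most $\deg\bar\Phi$. Every reduction of $u_b$ has degree at most $\Delta m$, so $\deg\bar\Phi\leq2\nu\Delta m$. Now \eqref{eq-degree} gives \eqref{eq-goal}.
\end{proof}

\section{Bounds over the complex numbers}\label{sec-complex}

This section proves Theorem \ref{thm-complex}. In view of Theorem \ref{thm-local} we have to bound the valence. A vertex of large valence produces many cross-ratios which are roots of unity. This alone is no restriction in $k=\overline{\Fbb}_p$, but Galois conjugation shows that many of their powers are again cross-ratios. We then argue as in the classical proof of the Manin--Mumford statement for tori through Mann's theorem.

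\subsection{Galois conjugates of the periods}

Let $E$ be as in Theorem \ref{thm-complex}, defined over a number field $F$. Embed $\Qac$ in $\Cbb_p$ so that $|j(E)|>1$. Then $E=\Gm/q^\Zbb$ over $\Cbb_p$. Fix a compatible system of powers $q^x$, $x\in\Qbb$. For $\kappa\in\widehat\Zbb^\times$ let $\iota_\kappa$ be the automorphism $\zeta q^x\mapsto\zeta^\kappa q^x$ of $\mu_\infty\times q^\Qbb$. It induces an automorphism of $E_{\mathrm{tors}}$.

The curve $E$ has no complex multiplication, so the image of $\Gal(\Qac/F)$ in $\GL_2(\widehat\Zbb)$ is open by Serre's theorem \cite{Se72}. Hence there is an integer $N$, depending only on $E$ and the choices above, such that $\iota_\kappa$ is induced by an element of $\Gal(\Qac/F)$ whenever $\kappa\equiv1\pmod N$. We call such $\kappa$ \emph{admissible}.

Let $C$ be as in Theorem \ref{thm-complex}, with $g\geq2$. Then $\Jac(C)=E^g/G$ for a finite group $G$ whose order $n$ is prime to $p$. The principal polarization pulls back to a polarization of $E^g$, given by a symmetric integral matrix $A$. In particular $C$ is defined over $\Qac$, by Torelli's theorem.

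\begin{lemma}\label{lem-conjugate}
The curve $X=C_{\Cbb_p}$ is a Mumford curve, tame of rank one, with periods in $\mu_n\times q^{\Qbb}$. For each admissible $\kappa$ there is a Mumford curve $X_\kappa$ with the same lattice $\Lambda$ and with period pairing $\iota_\kappa\langle\ ,\ \rangle$.
\end{lemma}

\begin{proof}
The Jacobian has toric reduction, so $X$ is a Mumford curve. Let $\widetilde G\subset(\mu_n\times q^{\Zbb/n})^g$ be the preimage of $G$. The Jacobian is the quotient of the torus $\Gm^g/\widetilde G_{\mathrm{tors}}$ by the lattice $\Lambda=\widetilde G/\widetilde G_{\mathrm{tors}}\subset\Qbb^g$. The period $\langle a,b\rangle$ is the value of the character $Aa\in\Zbb^g$ at a lift of $b$ to $\widetilde G$. This proves the first assertion.

Let $\sigma\in\Gal(\Qac/F)$ induce $\iota_\kappa$. The polarized Jacobian of $C^\sigma$ is given by $\iota_\kappa\widetilde G$ and the same matrix $A$. The groups $\widetilde G$ and $\iota_\kappa\widetilde G$ have the same torsion subgroup and the same image in $\Qbb^g$. So we can take $X_\kappa=C^\sigma_{\Cbb_p}$.
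\end{proof}

\begin{definition}
A \emph{flower} of size $r$ in $\Gamma$ is a family of $r$ oriented simple cycles $a_i$ through a vertex $v$, any two of which meet only in $v$. A \emph{theta} of size $r$ is a family of $r$ paths $\pi_i$ from a vertex $v$ to another vertex $v'$, any two of which meet only in $v$ and $v'$.
\end{definition}

In both cases let $z_i,z_i'$ be the directions at the start and at the end of the $i$-th member. They define a $k$-point of a configuration space $\Ncal_r$. We map this space to a torus $\Tbb_r$ as follows, where brackets denote cross-ratios.
\begin{itemize}
\item For flowers, $\Ncal_r=M_{0,2r}$, and $\rho:\Ncal_r\to\Tbb_r$ has the coordinates $[z_i,z_i';z_j,z_j']$ for $i<j$. Let $\Tbb_r^\circ$ be the open set where no coordinate equals $1$.
\item For thetas, $\Ncal_r=M_{0,r}\times M_{0,r}$, and $\rho$ has the coordinates $[z_i,z_j;z_l,z_m]\cdot[z_i',z_j';z_l',z_m']$ for distinct $i,j,l,m$. Let $\Tbb_r^\circ=\Tbb_r$.
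\end{itemize}
By (P3), these coordinates are the reductions of the periods $\langle a_i,a_j\rangle$, respectively $\langle\pi_i-\pi_j,\pi_l-\pi_m\rangle$. These periods are units, hence roots of unity.

\begin{lemma}\label{lem-powers}
Let $\xi\in\Tbb_r(k)$ be the point given by a flower or a theta of size $r\geq4$ in $\Gamma$. Then $\xi^\kappa\in\rho(\Ncal_r)$ for every admissible $\kappa$.
\end{lemma}

\begin{proof}
It is enough to show that the same homology classes come from a flower, respectively a theta, in the skeleton $\Gamma_\kappa$ of $X_\kappa$. By (P1), $\Gamma$ and $\Gamma_\kappa$ define the same quadratic form on $\Lambda$. The Delaunay decomposition of this form is cut out by the hyperplanes $a(e)\in\Zbb$, cf.\ \cite{CV}. So the two graphs give the same set of edge forms $a\mapsto\pm a(e)$ on $\Lambda$.

Let $\Lambda'$ be the homology of the given flower or theta. It is the common kernel of the edge forms which vanish on it. So the edges of $\Gamma_\kappa$ whose forms do not vanish on $\Lambda'$ make up a subgraph with homology $\Lambda'$. These edges fall into $r$ classes $B_1,\dots,B_r$, where the forms of $B_i$ restrict on $\Lambda'$ to the flow along the $i$-th member, up to sign. A union of classes has the same homology as the corresponding union of members.

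For a flower, each $B_i$ is thus a simple cycle representing $a_i$. Any two of them meet, by (P3), since $\langle a_i,a_j\rangle^\kappa$ does not reduce to $1$. The union of two of them has Betti number $2$, so they meet in one vertex only. The union of three has Betti number $3$, so this vertex is the same for all pairs.

For a theta, each $B_i\cup B_j$ is a simple cycle, and each $B_i\cup B_j\cup B_l$ has Betti number $2$. So the latter is a theta of size $3$ with paths $B_i,B_j,B_l$. Hence the $B_i$ form a theta, and for one of its two orientations $B_i-B_j$ represents $\pi_i-\pi_j$ for all $i,j$.
\end{proof}

\subsection{The bound for the valence}

\begin{lemma}\label{lem-cosets}
\begin{itemize}
\item[(1)] The map $\rho:\Ncal_r\to\Tbb_r^\circ$ is finite, for flowers with $r\geq2$ and for thetas with $r\geq4$.
\item[(2)] Let $B\subset\Tbb_6$ be a translate of a one-dimensional subtorus. Suppose that $B$ meets $\Tbb_6^\circ$ and that the coordinates not involving the index $6$ are constant on $B$. Then $B\cap\Tbb_6^\circ\not\subset\rho(\Ncal_6)$.
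\end{itemize}
\end{lemma}

\begin{proof}
(1) Both spaces are affine, so it suffices to check the valuative criterion of properness. Take a configuration over a valued field whose image is an integral point of $\Tbb_r^\circ$.

For flowers, the lines from $z_i$ to $z_i'$ in the tree of $\Pbb^1$ meet pairwise in exactly one point. So they have a common point, and there the $2r$ points have distinct reductions.

For thetas, fix four indices. Consider the valuations of the three products $(z_i-z_j)(z_l-z_m)$ belonging to the three pairings of these indices. Up to an additive constant and a permutation they are $(\delta,0,0)$ with $\delta\geq0$, and the same holds for $z'$. By assumption the sum of the two triples is constant. This forces $\delta=0$ for both, so both configurations have good reduction.

(2) Suppose the contrary. By (1), $B\cap\Tbb_6^\circ$ is the image of an irreducible curve in $\Ncal_6$, and along this curve the first five members are constant. We obtain a smooth projective curve $V$ and a non-constant map $(z,z')=(z_6,z_6'):V\to\Pbb^1\times\Pbb^1$. On $V$, the divisors of the coordinates of $\rho$ span a group of rank one.

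For flowers, put $x_i=[z_i,z_i';z,z']$ for $i\leq5$. There is a point of $V$ at which all non-constant $x_i$ have a zero or a pole. At a zero or pole of $x_i$, one of $z,z'$ lies in $\{z_i,z_i'\}$. Hence at most two $x_i$ are non-constant, and at least two are constant. By (1) for $r=3$, this leaves only finitely many values of $(z,z')$, a contradiction.

For thetas, consider the effective divisors $D_i=z^*(z_i)+z'^*(z_i')\neq0$ on $V$, for $i\leq5$. Their differences are divisors of coordinates of $\rho$, so the $D_i$ lie on an affine line. Order them along this line, and take a point in the support of the middle one. Its multiplicity is an affine function on the line, so it is positive for at least three of the $D_i$. But a point of $V$ lies in the support of at most two of them.
\end{proof}

The next lemma is Mann's theorem \cite{Mann}, with the same proof. The Galois conjugates of the relation, which come for free in characteristic zero, are here part of the hypothesis.

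\begin{lemma}\label{lem-mann}
Let $c_1,\dots,c_t\in k$ and $\zeta_1,\dots,\zeta_t\in k^\times$ satisfy $\sum c_i\zeta_i^\kappa=0$ for all admissible $\kappa$. Let $M_0$ be a multiple of $N\cdot t!$. Then the sum of the $c_i\zeta_i$ with $\zeta_i$ in any given coset of $\mu_{M_0}(k)$ is zero.
\end{lemma}

\begin{proof}
Splitting the sum, we may assume that no proper non-empty subsum vanishes for all admissible $\kappa$, and that $\zeta_1=1$. Let $M'$ be the order of the group generated by the $\zeta_i$. We show that $M'$ divides $M_0$. If not, there is a prime $\ell\neq p$ such that the exact power $\ell^e$ in $M'$ does not divide $M_0$.

Suppose $e\geq2$. Multiplying the $\ell$-component of $\kappa$ by $1+x\ell^{e-1}$ preserves admissibility. Summing over $0\leq x<\ell$ isolates the terms with $\zeta_i^{M'/\ell}=1$. They form a proper non-empty subsum, a contradiction.

Suppose $e=1$, so that $\ell\nmid N$ and $\ell>t$. Write $\zeta_i=\omega^{j_i}\zeta_i'$, where $\omega$ has order $\ell$, $0\leq j_i<\ell$, and $\zeta_i'$ has order prime to $\ell$. Put $A_j=\sum_{j_i=j}c_i\zeta_i'^{\,\kappa}$. Varying the $\ell$-component of $\kappa$ shows that $\sum A_jx^j$ vanishes at all primitive $\ell$-th roots of unity. So the $A_j$ are all equal. One of them is an empty sum, hence $A_0=0$. Again this is a proper non-empty subsum.
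\end{proof}

\begin{proposition}\label{prop-size}
The size of a flower or a theta in $\Gamma$ is bounded in terms of $p$ and $N$.
\end{proposition}

\begin{proof}
In this proof ``bounded'' refers to $p$ and $N$. Let $\Xi$ be the Zariski closure of $\rho(\Ncal_6)$ in $\Tbb_6$. By Lemma \ref{lem-cosets}(1), $\Xi\cap\Tbb_6^\circ=\rho(\Ncal_6)$. Fix finitely many Laurent polynomials defining $\Xi$. They depend only on $p$. Let $t$ bound their number of terms, put $M_0=N\cdot t!$, and let $\mathcal X$ be the finite set of characters which are quotients of two of their monomials.

Take a flower or a theta of size $r\geq6$. For $6\leq j\leq r$, the members $1,\dots,5,j$ give a point $\xi_j\in\Tbb_6^\circ$. Let $B_j$ be the set of $\xi\in\Tbb_6$ such that
\begin{itemize}
\item $\chi(\xi)=\chi(\xi_j)$ for all $\chi\in\mathcal X$ with $\chi(\xi_j)^{M_0}=1$;
\item $\xi$ and $\xi_j$ agree in the coordinates not involving the last index.
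\end{itemize}
The latter coordinates do not depend on $j$. So the number of different sets $B_j$ is bounded, and each is a coset of a closed subgroup from a fixed finite list.

By Lemma \ref{lem-powers}, the equations of $\Xi$ vanish at $\xi_j^\kappa$ for all admissible $\kappa$. By Lemma \ref{lem-mann} they vanish on all of $B_j$. So $B_j\subset\Xi$, and Lemma \ref{lem-cosets}(2) shows that $B_j$ is finite. Hence $\xi_j$ takes a bounded number of values. Different $j$ give different points of $\Ncal_6$, and $\rho$ is finite, so $r$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-complex}]
By Proposition \ref{prop-size} there is $r\geq3$, depending only on $p$ and $N$, such that $\Gamma$ has no flower and no theta of size $r$. We show that $\Delta<2r^2$.

Let $v$ be a vertex. A component of $\Gamma\setminus\{v\}$ contains $t\geq2$ of the directions at $v$, because there are no bridges. Give each of these directions its own endpoint, and choose in the resulting graph a tree whose leaves are exactly these $t$ endpoints. All valences in this tree are less than $r$, since otherwise there would be a theta of size $r$.

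Root the tree at a point which is not a leaf. Take a minimal branch containing at least two of the $t$ leaves. It contains fewer than $r$ of them. Join two of them inside the branch, discard the branch, and repeat until at most one of the leaves is left. This gives at least $(t-1)/r\geq t/(2r)$ disjoint paths. Taken over all components, these paths form a flower at $v$. So the valence of $v$ is less than $2r^2$.

By Lemma \ref{lem-conjugate} and Theorem \ref{thm-local} we get $g\ll r^{26}$. Only finitely many primes $p$ are possible for a given $E$, so the bound depends only on $E$.
\end{proof}

\section{Bounds over number fields}\label{sec-number}

In this section we prove Theorem \ref{thm-number}. We assume $g\geq2$, write $J=\Jac(C)$, and let $p_0\geq5$ be the least prime greater than $2d+1$.

\subsection{The case of arbitrary degree}

\begin{proof}[Proof of Theorem \ref{thm-number}(i)]
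The curve $E$ becomes a Tate curve $\Gm/q^\Zbb$ over an extension $K$ of the completion of $F$ with $[K:\Qbb_p]\leq2d$. Let $k_0$ be the residue field of $K$. Then $J_K$ has split toric reduction, so $C$ has stable reduction over $K$ and is a Mumford curve. Its periods lie in $K^\times$, and by the isogeny each of them has a power in $q^\Zbb$. Since $p-1>2d$, the group $K^\times$ has no $p$-torsion. So Theorem \ref{thm-local} applies.

The Galois group of $k_0$ acts trivially on $H_1(\Gamma,\Zbb)$, because the torus is split. An automorphism of a connected graph with all valences at least $3$ which is trivial on homology is itself trivial. So the components of the stable reduction and the branches at its nodes are defined over $k_0$. Hence $\Delta\leq\#k_0+1\leq p^{2d}+1$, and $g\ll p^{26d}$.
\end{proof}

By part (i), we may assume from now on that $E$ has potentially good reduction at all places above $p_0$.

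\begin{proof}[Proof of Theorem \ref{thm-number}(ii)]
Choose a place above $p_0$. Over an extension of the completion whose degree is bounded, $E$ has good reduction $\bar E$ and all geometric endomorphisms of $\bar E$ are defined over the residue field $k_0$. Thus $\#k_0\ll_d1$. The stable reduction of $C$ is of compact type, and geometrically $\bar J=\prod\Jac(C_i)$ as a polarized abelian variety, where the $C_i$ are the components of genus $g_i>0$.

All endomorphisms of $\bar J\sim\bar E^g$ are defined over $k_0$. So each factor, and hence each $C_i$, is defined over $k_0$, and $\Jac(C_i)$ is $k_0$-isogenous to $\bar E^{g_i}$. We count points as in \cite{Se97,Kuk,EHR}. For every $\theta$, one of $\cos\theta,\dots,\cos4\theta$ is positive. So the Frobenius trace of $\bar E$ over the extension of some degree $n\leq4$ is at least $1$. The number of points of $C_i$ over this extension is non-negative, which gives $g_i\leq(\#k_0)^4+1$. Thus there are only finitely many possibilities for $(\bar E,C_i)$, depending on $d$.

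We give the groups of geometric homomorphisms
\[
L=\Hom(E,J)\subset\bar L=\Hom(\bar E,\bar J)
\]
the positive definite form $\|\phi\|^2=\phi^\dagger\phi\in\Zbb$, where $\dagger$ is the adjoint for the principal polarizations. By the above, $\bar L$ is generated by elements $\psi$ with $\|\psi\|\ll_d1$.

Let $R=\End(E_{\Qac})$. Let $\mathrm{pr}$ denote the orthogonal projection $\bar L_\Qbb\to L_\Qbb$, and also the orthogonal projection $\End(\bar E)_\Qbb\to R_\Qbb$. Put $\delta=2$ if $R=\Zbb$, and $\delta=|\mathrm{disc}\,R|$ otherwise. Then $\delta\,\mathrm{pr}(\End\bar E)\subset R$, because traces are integers. Moreover $\delta\ll_d1$, since there are only finitely many CM $j$-invariants of degree at most $d$.

Let $\beta:J\to E^g$ be the given isogeny, and choose $\alpha=(\alpha_1,\dots,\alpha_g):E^g\to J$ with $\alpha\beta=c$. For $\psi\in\bar L$ we get $c\psi=\sum\alpha_jo_j$ with $o_j\in\End(\bar E)$. The elements $\alpha_i^\dagger\alpha_j$ lie in $R$, so $c\,\mathrm{pr}(\psi)=\sum\alpha_j\,\mathrm{pr}(o_j)$. Hence $c\delta\,\mathrm{pr}(\psi)\in L$.

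So $L_\Qbb$ is spanned by elements $\phi\in L$ with $\|\phi\|^2\ll_dc^2$. The composite of an Abel--Jacobi map with $\phi^\dagger$ is a map $C\to E$ of degree $\|\phi\|^2$, and the differentials of these maps span $H^0(C,\Omega^1)$. Lemma \ref{lem-CS} below gives $g\ll_dc^4$.
\end{proof}

\begin{lemma}\label{lem-CS}
Let $C$ be a curve of genus $g\geq2$ over $\Qac$. If $H^0(C,\Omega^1)$ is spanned by pull-backs under maps of degree at most $D$ to elliptic curves, then $g\leq D^2+1$.
\end{lemma}

\begin{proof}
The corresponding elliptic subfields generate the function field of $C$, since a proper subfield has smaller genus. Start with one of them and adjoin others, one at a time, to obtain a strictly increasing chain which ends with the whole field. Let $n_i$ and $g_i$ be the index and the genus of the $i$-th field. The Castelnuovo--Severi inequality gives
\[
n_{i+1}(g_{i+1}-1)\leq n_i(g_i-1)+D\,n_i/n_{i+1}.
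\]
The ratios $n_i/n_{i+1}$ are at least $2$, so their sum is at most their product $n_1\leq D$. Since $g_1=1$, we obtain $g-1\leq D^2$.
\end{proof}

Parts (iii) and (iv) will be deduced from (ii) by means of the following lemma. Its first part is essentially \cite[Theorem 1.4]{CLZ}, and for its second part compare \cite[Theorem 7.1]{JKP}. Let $\mathcal O_\ell\subset\End(T_\ell E)$ be the $\Zbb_\ell$-algebra generated by the image of $\Gal(\Qac/F)$.

\begin{lemma}\label{lem-level}
\begin{itemize}
\item[(1)] If $E$ has complex multiplication over $\Qac$, then $g\ll_d1$.
\item[(2)] If an integer $c\geq1$ satisfies $c\End(T_\ell E)\subset\mathcal O_\ell$ for all $\ell$, then $g\ll_dc^4$.
\item[(3)] If the Galois image in $\GL_2(\Zbb_\ell)$ has index at most $I$, then $(I!)^2\End(T_\ell E)\subset\mathcal O_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \cite[Theorem 2]{Kani}, over the compositum of $F$ with the CM field, $J$ is isomorphic to a product of CM elliptic curves. Their $j$-invariants have degree at most $2d$, so they lie in a finite set depending on $d$. Hence (ii) applies with $c\ll_d1$.

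(2) Write $J=E^g/G$ with $G$ finite and Galois stable. Let $G'$ be the $M_2(\widehat\Zbb)$-module generated by $G$, for the diagonal action on $E^g_{\mathrm{tors}}$. Then $cG'\subset G\subset G'$. A finite $M_2(\widehat\Zbb)$-submodule of $E^g_{\mathrm{tors}}$ is the kernel of a non-singular matrix in $M_g(\Zbb)$. So $E^g/G'\cong E^g$, and (ii) applies to $J\to E^g/G'$.

(3) The image contains the $I!$-th powers of the two elementary unipotent matrices. So $\mathcal O_\ell$ contains $I!$ times each off-diagonal matrix unit, and also the products of these two elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-number}(iii)]
We may assume that $E$ has no complex multiplication. Only finitely many $j$-invariants are possible for given $d$ and $H$. Fix a model over $\Qbb(j)$ for each of them. Its adelic Galois image has finite index by \cite{Se72}. Extending the field to $F$ and taking a quadratic twist multiplies the index by at most $2d$. Now apply Lemma \ref{lem-level}.
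\end{proof}

\subsection{Variant for fields of odd degree}

Three further results are needed.

\begin{theorem}[Cadoret--Tamagawa \cite{CT}, cf.\ {\cite[Theorem 2.3]{CP}}]\label{thm-CT}
For elliptic curves without complex multiplication over number fields of degree at most $d$, the index of the Galois image in $\GL_2(\Zbb_\ell)$ is bounded in terms of $\ell$ and $d$.
\end{theorem}

\begin{theorem}[cf.\ \cite{Mom} and {\cite[\S2.1]{BD}}]\label{thm-signature}
Let $\psi$ be the character of an $F$-rational isogeny of prime degree $\ell$, and let $n=[F:\Qbb]$. Then $\psi^{12}$ is unramified outside $\ell$. There is an integer $0\leq t\leq12n$ such that for all primes $r\neq\ell$
\[
\prod_{v\mid r}\psi(\mathrm{Frob}_v)^{12e_v}\equiv r^t\pmod\ell,
\]
where $e_v$ is the ramification index of $v$.
\end{theorem}

\begin{theorem}[\cite{QRH}]\label{thm-QRH}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
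\end{theorem}

The next lemma follows the argument of Banwait and Derickx \cite[Theorem 1.2(c)]{BD}, who obtain a bound from it under the generalized Riemann hypothesis. Part (i) has disposed of the curves with a potentially multiplicative place above $p_0$, to which this argument need not apply.

\begin{lemma}\label{lem-odd}
Suppose that $n=[F:\Qbb]\leq d$ is odd and that $E$ has potentially good reduction at all places above $p_0$. Then the prime degrees $\ell$ of $F$-rational isogenies of $E$ are bounded in terms of $d$.
\end{lemma}

\begin{proof}
Let $\ell$ be large, take $\psi$ and $t$ as in Theorem \ref{thm-signature}, and fix a prime of $\Qac$ above $\ell$. Let $v$ be a place above a prime $r\neq\ell$, with residue degree $f_v$, and choose a Frobenius element at $v$. Its value under $\psi$ is the reduction of a root $\alpha_v$ of a polynomial $x^2-a_vx+r^{f_v}\in\Zbb[x]$. Here $|a_v|\leq2r^{f_v/2}$ if the reduction is potentially good \cite{ST}, and $a_v=\pm(1+r^{f_v})$ otherwise.

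The algebraic integer $\prod_{v\mid r}\alpha_v^{12e_v}-r^t$ has degree at most $2^n$, its conjugates have absolute value at most $2r^{12n}$, and its norm is divisible by $\ell$. So there is $\varepsilon>0$, depending only on $d$, such that
\[
\prod_{v\mid r}\alpha_v^{12e_v}=r^t\qquad\text{for all primes }r\leq\ell^\varepsilon .
\]
Taking absolute values for $r=p_0$ gives $t=6n$.

Now let $5\leq r\leq\ell^\varepsilon$, and extend $\ord_r$ to $\Qac$. Then $\sum_ve_v\ord_r\alpha_v=n/2$, so $\ord_r\alpha_v\notin\Zbb$ for some $v$. At this place the reduction is potentially good. By the Newton polygon, $f_v$ is odd and $r^{(f_v+1)/2}$ divides $a_v$. As $r\geq5$, this forces $a_v=0$. So $\alpha_v^2=-r^{f_v}$, and $-r$ is a square modulo $\ell$.

Thus the Legendre symbol modulo $\ell$ is constant on the primes between $5$ and $x=\ell^\varepsilon$. But Theorem \ref{thm-QRH} and the explicit formula give
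\[
\sum_{r\leq x}\Big(\frac r\ell\Big)\log r\ll x^{7/8}\log^2(\ell x).
\]
For large $\ell$ this contradicts the prime number theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-number}(iv)]
We may assume that $E$ has no complex multiplication. By Lemma \ref{lem-odd} there is $\ell_0\geq2$, depending only on $d$, such that $E[\ell]$ is irreducible for $\ell>\ell_0$. The field $F$ has a real place, and complex conjugation has the eigenvalues $1$ and $-1$. So $E[\ell]$ is absolutely irreducible for these $\ell$, and $\mathcal O_\ell=\End(T_\ell E)$ by Burnside's theorem and Nakayama's lemma. For $\ell\leq\ell_0$ we use Theorem \ref{thm-CT} and Lemma \ref{lem-level}(3). Hence Lemma \ref{lem-level}(2) applies with $c\ll_d1$.
\end{proof}

\end{document}
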